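\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\O{{\Omega}}
\def\n{{\nabla}}
\def\e{{\varepsilon}}
\def\p{{\varphi}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\begin{document}
\title{Quantitative inequality and uniqueness for the eigenvalue of a Schr\"odinger operator in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We minimize the first Dirichlet eigenvalue of $-\Delta-\alpha V$ in a planar domain, among potentials with $0\leq V\leq 1$ and $\int V=m$. In a disc, Mazari proved that the eigenvalue deficit controls the squared $L^1$ distance to the minimizer. In other domains this was known for large $m$, or under a non-degeneracy hypothesis on the minimizers.
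We prove that, in every bounded convex planar domain, there are finitely many minimizers, and that the sharp quadratic inequality holds for all $(\alpha,m)$ outside a closed null set. In the language of composite membranes, it holds for every pair of materials and all masses outside a discrete set. If the domain has two axes of symmetry, the minimizer is unique outside such a set. For these domains this establishes, up to discretely many masses, the uniqueness conjectured by Chanillo, Grieser, Imai, Kurata and Ohnishi. Finally, an inequality with some exponent holds for all parameters in every Lipschitz planar domain.
\end{abstract}

\section{Introduction}
\subsection{Structure of the paper}
Subsections \ref{Ss:Setting} and \ref{Ss:Main} contain the problem and the results, and Subsection \ref{Ss:Biblio} compares them with earlier work. The proofs are in Section \ref{S:Proof}, except for an analyticity lemma which is proved in the Appendix. Section \ref{S:Concl} says what remains open.

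\subsection{Mathematical setting}\label{Ss:Setting}
Let $\O\subset\R^2$ be a bounded, connected, Lipschitz open set. For $W\in L^\infty(\O)$, the first Dirichlet eigenvalue of $-\Delta-W$ is
$$\lambda(W)=\min_{u\in W^{1,2}_0(\O),\ \int_\O u^2=1}\left\{\int_\O|\n u|^2-\int_\O Wu^2\right\}.$$
For $(\alpha,m)\in\mathcal P:=(0,\infty)\times(0,|\O|)$ we set
$$\M_m:=\left\{V\in L^\infty(\O),\ 0\leq V\leq 1,\ \int_\O V=m\right\}$$
and we study
\begin{equation}\label{Eq:Pv}
\Lambda(\alpha,m):=\min_{V\in\M_m}\lambda(\alpha V).
\end{equation}
The set of minimizers is denoted by $\I(\alpha,m)$. The parameter $\alpha$ measures the size of the domain: the problem of \cite{Mazari} in $R\O$ corresponds to $\alpha=R^2$.

There is a second classical way to parametrize \eqref{Eq:Pv}. Fix $\kappa>-1$, which we call the \emph{contrast}. The function $\alpha\mapsto\Lambda(\alpha,m)-\kappa\alpha$ is concave, positive at $0$, and tends to $-\infty$ (take $V=1$ on a small disc). Let $\alpha_\kappa(m)$ be its unique positive zero. This number is the minimum over $\M_m$ of the positive principal eigenvalue $\alpha$ of
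\begin{equation}\label{Eq:Weight}
-\Delta u=\alpha(\kappa+V)u\ \text{ in }\O,\qquad u=0\ \text{ on }\partial\O,
\end{equation}
and the minimizers are the elements of $\I(\alpha_\kappa(m),m)$. The membrane of lowest frequency made of two materials with densities $0\leq h<H$ corresponds to $\kappa=h/(H-h)$. Negative values of $\kappa$ give sign-changing weights. Since $\Lambda+\alpha\geq\lambda(0)>0$, every point of $\mathcal P$ lies on exactly one curve $m\mapsto(\alpha_\kappa(m),m)$, namely the one with $\kappa=\Lambda/\alpha$.

\subsection{Main results}\label{Ss:Main}
\subsubsection{Notations}
We write $\|\cdot\|$ for the $W^{1,2}(\O)$ norm, $\nu$ for the outer normal to $\O$ and $\chi_E$ for the characteristic function of $E$. Distances between potentials are taken in $L^1(\O)$.

\begin{definition}
A set $\Sigma\subset\mathcal P$ is \emph{thin} if it is closed in $\mathcal P$, has measure zero, and if for every $\kappa>-1$ the set $\{m,\ (\alpha_\kappa(m),m)\in\Sigma\}$ has no accumulation point in $(0,|\O|)$.
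\end{definition}

\subsubsection{Quantitative inequality and uniqueness}
Our main result assumes neither smoothness, strict convexity nor symmetry.

\begin{theorem}\label{Th:Convex}
Let $\O\subset\R^2$ be a bounded convex domain. Then $\I(\alpha,m)$ is finite for every $(\alpha,m)\in\mathcal P$. Moreover there is a thin set $\Sigma$ such that, for every $(\alpha,m)\notin\Sigma$, there is $C>0$ with
\begin{equation}\label{Eq:Quanti}
\forall V\in\M_m,\qquad\lambda(\alpha V)-\Lambda(\alpha,m)\geq C\dist\big(V,\I(\alpha,m)\big)^2.
\end{equation}
\end{theorem}
The exponent $2$ cannot be lowered, see Remark \ref{Re:Sharp}.

\begin{theorem}\label{Th:Unique}
Let $\O\subset\R^2$ be a bounded convex domain with two distinct axes of symmetry. There is a thin set $\Sigma'$ such that, for every $(\alpha,m)\notin\Sigma'$, Problem \eqref{Eq:Pv} has a unique solution $V^*$ and, for some $C>0$,
$$\forall V\in\M_m,\qquad\lambda(\alpha V)-\lambda(\alpha V^*)\geq C\|V-V^*\|_{L^1}^2.$$
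\end{theorem}
This covers rectangles, ellipses, rhombi and all regular polygons. At the exceptional parameters, and in non-convex domains, we have the following weaker estimate.

\begin{theorem}\label{Th:Power}
Let $\O\subset\R^2$ be a bounded Lipschitz domain and $(\alpha,m)\in\mathcal P$. There are $p\geq2$ and $C>0$ such that
$$\forall V\in\M_m,\qquad\lambda(\alpha V)-\Lambda(\alpha,m)\geq C\dist\big(V,\I(\alpha,m)\big)^p.$$
\end{theorem}

\subsubsection{A remark on the proof}
In the disc the second variation is diagonalized by Fourier series. Here the minimizers are not explicit, and we do not estimate the second variation from below. We show instead that, in a convex domain, its kernel has dimension at most one and is never orthogonal to the perturbation produced by a dilation of $\O$ (Proposition \ref{Pr:Trans}). Hence a minimizer can only be degenerate at a point where $\alpha$ is stationary along a curve of solutions. These curves are analytic, and $\alpha$ is not constant on them, so such points are isolated.

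\subsection{Bibliographical references}\label{Ss:Biblio}
\subsubsection{Quantitative spectral inequalities}
\paragraph{Optimal potentials.}
The sharp quantitative Faber--Krahn inequality is due to Brasco, De Philippis and Velichkov \cite{BDPV}. Potentials under $L^p$ constraints are treated in \cite{BB,CFL}. Under our constraints, Mazari \cite{Mazari} proved \eqref{Eq:Quanti} in the disc. He conjectured a local version in any domain, at minimizers with a regular free boundary and a positive second variation. Mazari and Ruiz-Balet \cite{MRB} proved the inequality under hypotheses of this kind. Chambolle, Mazari-Fouquer and Privat \cite{CMP} verified such hypotheses in smooth domains for $m$ close to $|\O|$. We show that in the plane the first hypothesis always holds, and that in convex domains the second holds outside a thin set.

\paragraph{Degenerate minimizers.}
Analyticity as a substitute for non-degeneracy was used by Chodosh, Engelstein and Spolaor \cite{CES} for the isoperimetric problem. Ferreri and Mazari-Fouquer \cite{FM} recently proved a \L ojasiewicz gradient inequality for the bang-bang Dirichlet energy on the two-dimensional torus. Theorem \ref{Th:Power} is a counterpart of these results, and we regard it as a by-product.

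\paragraph{Semilinear equations in convex domains.}
Step 4 adapts the nodal argument by which Lin \cite{Lin} proved non-degeneracy of least energy solutions of $-\Delta u=u^p$. There, homogeneity makes every element of the kernel orthogonal to $u^p$. No such identity is available here, and this is why an exceptional set appears. The use of two symmetry axes goes back to Dancer \cite{Dancer}, see also \cite{DGP}. For recent results on $-\Delta u=u^p$ in convex planar domains we refer to \cite{BCDT,CLPZZ}.

\subsubsection{Composite membranes and mathematical biology}
Chanillo, Grieser, Imai, Kurata and Ohnishi \cite{CGIKO} proved that the minimizer is unique in a ball, that uniqueness can fail in annuli and dumbbells, and conjectured uniqueness in convex domains. The closest result to Theorem \ref{Th:Unique} is that of Chanillo and Kenig \cite{CK}. For almost every $m$, they showed that all minimizers are superlevel sets of their normalized eigenfunctions at the same height. In convex domains they upgraded this to uniqueness under additional assumptions. Step 6 has the same outline, but makes no assumption on the minimizers.

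Regularity of the free boundary in the plane is due to Chanillo, Kenig and To \cite{CKT} for positive densities; see also \cite{MW,FMP}. Step 1 gives a short proof for all $\kappa>-1$. For $\kappa<0$, the principal eigenvalue of \eqref{Eq:Weight} is the survival threshold of a population in a partly hostile habitat, see \cite{CC,LLNP}.

\section{Proofs of the theorems}\label{S:Proof}
\subsection{Background on \eqref{Eq:Pv} and structure of the proof}
We use three standard facts.

\smallskip\noindent(B1) If $\alpha_k\to\alpha$ and $V_k\rightharpoonup V$ weakly-$*$ in $L^\infty$, then $\lambda(\alpha_kV_k)\to\lambda(\alpha V)$. The positive $L^2$-normalized eigenfunctions converge in $W^{1,2}_0(\O)$, in $C(\overline\O)$ and in $C^1_{loc}(\O)$. In particular minimizers exist and $\Lambda$ is continuous.

\smallskip\noindent(B2) Let $V\in\I(\alpha,m)$. By the bathtub principle, a suitable positive eigenfunction $u$ satisfies $\chi_{\{u>1\}}\leq V\leq\chi_{\{u\geq1\}}$. We call $u$ an \emph{optimal state}. If $W\in\M_m$ and $z$ is Lipschitz, using $uz$ in the Rayleigh quotient of $\lambda(\alpha W)\geq\Lambda$ gives
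\begin{equation}\label{Eq:Basic}
\alpha\int_\O(W-V)(u^2z^2-1)\leq\int_\O u^2|\n z|^2.
\end{equation}

\smallskip\noindent(B3) $\Lambda$ is $1$-Lipschitz in $\alpha$ and, locally uniformly in $\mathcal P$,
$$\Lambda(\alpha,m)-\Lambda(\alpha,m')\geq c\,(m'-m)\quad\text{ for }m<m',$$
with $c>0$. Indeed, replace $V\in\I(\alpha,m)$ by $V+\frac{m'-m}{|\O|-m}(1-V)$ in the Rayleigh quotient. For normalized eigenfunctions, $\int(1-V)u^2$ is bounded below by (B1). It follows that $\alpha_\kappa$ is continuous and strictly decreasing, and that $(\alpha,m)\mapsto(\alpha,\Lambda/\alpha)$ has a locally Lipschitz inverse.

\smallskip
Steps 1--3 hold in any Lipschitz domain. They give the regularity of optimal sets, a finite-dimensional reduction and Theorem \ref{Th:Power}. Convexity enters in Step 4. Steps 5 and 6 prove Theorems \ref{Th:Convex} and \ref{Th:Unique}.

\subsection{Step 1: Regularity and second order optimality condition}
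Let $u$ be an optimal state, associated with $V$. Put $O:=\{\n u\neq0\}$ and $\Gamma:=\{u=1\}\cap O$, and let $\mu$ be the measure $ds/|\n u|$ on $\Gamma$.

\begin{lemma}\label{Le:SO}
If $\psi$ is Lipschitz and $\rho\in C^1_c(O)$ satisfies $\int\rho\,d\mu=0$, then
\begin{equation}\label{Eq:SO}
\alpha\int(2\rho\psi-\rho^2)\,d\mu\leq\int_\O u^2|\n\psi|^2.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\Gamma\neq\emptyset$. Fix $\rho_0\in C^1_c(O)$ with $\int\rho_0\,d\mu=1$. Let $W_\e$ be the characteristic function of $\{u+\e(\rho+c\rho_0)>1\}$ in $O$, and $W_\e=V$ elsewhere. Its integral is continuous in $c$ and equals $m+\e c+o(\e)$, uniformly for $|c|\leq1$. So $W_\e\in\M_m$ for some $c=c_\e\to0$. With $z=1+\e\psi$, the coarea formula gives
$$\int_\O(W_\e-V)(u^2z^2-1)=\int\!\!\int_{-\e\rho}^0(2t+2\e\psi)\,dt\,d\mu+o(\e^2)=\e^2\!\int(2\rho\psi-\rho^2)\,d\mu+o(\e^2).$$
We conclude by \eqref{Eq:Basic}.
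\end{proof}

\begin{lemma}\label{Le:Reg}
The gradient of $u$ does not vanish on $\{u=1\}$.
\end{lemma}
\begin{proof}
Given a point $x_0$, let $\psi_r$ be the logarithmic cut-off equal to $0$ on $B(x_0,r)$ and to $1$ outside $B(x_0,\sqrt r)$. Then $\int|\n\psi_r|^2\to0$ as $r\to0$.

\emph{The measure $\mu$ is finite.} Otherwise, since $\{u=1\}$ is compact, there is $x_0\notin O$ all of whose neighbourhoods have infinite measure. Fix $\rho_1\in C^1_c(O)$ with $0\leq\rho_1\leq1$ and $a:=\int\rho_1d\mu>0$. For small $r$ take $\theta\in C^1_c(O\cap B(x_0,r))$ with $0\leq\theta\leq1$ and $A:=\int\theta\,d\mu$ arbitrarily large. Inequality \eqref{Eq:SO} with $\rho=\rho_1-a\theta/A$ and $\psi=\psi_r$ gives $\alpha(a-a^2/A)\leq\int u^2|\n\psi_r|^2$. Letting $A\to\infty$ and then $r\to0$ is a contradiction.

\emph{The set $\Gamma$ is compact.} A non-compact component of $\Gamma$ would be an arc of finite length ending at a critical point of $u$. Since $\Delta u$ is bounded, $\n u$ is locally log-Lipschitz. So $|\n u|\leq Cs|\log s|$ at small arclength $s$ from that end, and $\mu$ would be infinite. Thus every component is a closed curve $\gamma$. If its length $L$ is less than $d_0:=\dist(\{u=1\},\partial\O)$, it bounds a set $D\subset\O$, and
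$$4\pi|D|\leq L^2\leq\mu(\gamma)\int_\gamma|\n u|=\mu(\gamma)\left|\int_D\Delta u\right|\leq\mu(\gamma)\|\Delta u\|_{L^\infty}|D|.$$
If $L\geq d_0$, then $\mu(\gamma)\geq d_0/\max_{\{u=1\}}|\n u|$. So there are finitely many components.

\emph{The set $S:=\{u=1,\ \n u=0\}$ is empty.} Let $x_0\in S$, and let $B$ be a small disc centred at $x_0$ and disjoint from $\Gamma$. The continuous $W^{1,2}$ field $\n u$ vanishes on $B\cap\partial\{u>1\}$. Hence in $B$
$$\Delta(u-1)_+=\chi_{\{u>1\}}\Delta u=-(\Lambda+\alpha)u\chi_{\{u>1\}}\leq0.$$
By the strong minimum principle, $u\leq1$ in $B$. Recall also that $\Delta u=0$ a.e.\ on $\{u=1\}$.

If $\Lambda\leq0$, then $u$ is subharmonic in $B$, so $u\equiv1$ in $B$. Thus $S$ is open and closed in $\O$, which is impossible.

If $\Lambda>0$, then $\{u=1\}$ is a null set and $V=0$ in $B$. So $u$ is smooth in $B$ and $u\geq1-C|x-x_0|^2$ near $x_0$. The set $\{u>1\}$ is not empty, and its boundary lies in $\Gamma$. Let $W$ be obtained from $V$ by adding $B(x_0,r)$ and removing a subset of $\{1<u<1+Cr^2\}$ of the same area. Take $z=1+Kr^2(1-\psi_r)$. The left-hand side of \eqref{Eq:Basic} is at least $\alpha\pi(2K-C')r^4+o(r^4)$, with $C'$ independent of $K$. The right-hand side is $o(r^4)$. This is a contradiction for large $K$.
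\end{proof}

Thus $V=\chi_E$ with $E=\{u>1\}$, and $\Gamma=\partial E=\{u=1\}$. Minimizers and optimal states determine each other. The free boundary of a minimizer is analytic near any point where $\n u\neq0$ (\cite{CGK}, \cite[Theorem 8]{CGIKO}). So $\Gamma$ is a smooth compact curve and $|\n u|$ is smooth on it.

Weak-$*$ convergence of admissible potentials to a characteristic function implies $L^1$ convergence. Also, $t\mapsto|\{u>t\}|$ is continuous and strictly decreasing near $1$. Therefore (B1) yields:

\smallskip\noindent(C) If $(\alpha_k,m_k)\to(\alpha,m)$ in $\mathcal P$, $V_k\in\M_{m_k}$ and $\lambda(\alpha_kV_k)\to\Lambda(\alpha,m)$, a subsequence of $V_k$ converges in $L^1$ to an element of $\I(\alpha,m)$. If the $V_k$ are minimizers, the optimal states converge as in (B1).

\smallskip
With $\kappa=\Lambda/\alpha$, define
$$f(v):=(\kappa+\chi_{\{v>1\}})v,\qquad\Pi(v):=\int_\O\big(\kappa v^2+(v^2-1)_+\big),\qquad I_\alpha(v):=\int_\O|\n v|^2-\alpha\Pi(v).$$
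Optimal states solve $-\Delta u=\alpha f(u)$. When $1$ is a regular value of $v$, set
$$Q_v(\phi,\psi):=\int_\O\n\phi\cdot\n\psi-\alpha\int_\O(\kappa+\chi_{\{v>1\}})\phi\psi-\alpha\int_{\{v=1\}}\frac{\phi\psi}{|\n v|},$$
and $Q_v(\phi):=Q_v(\phi,\phi)$. For $\phi\in W^{1,2}_0(\O)$ we have
\begin{equation}\label{Eq:Index}
Q_u(u,\phi)=-\alpha\int\phi\,d\mu,\qquad\text{and}\qquad Q_u(\phi)\geq0\ \text{ if }\int\phi\,d\mu=0.
\end{equation}
The identity is the equation of $u$. The inequality follows by density from \eqref{Eq:SO}, applied for $\phi\in C^\infty_c(\O)$ with $\psi=\phi/u$ and $\rho=\phi$ near $\Gamma$. Let
$$N(u):=\{\phi\in W^{1,2}_0(\O),\ Q_u(\phi,\psi)=0\text{ for all }\psi\in W^{1,2}_0(\O)\}.$$
By \eqref{Eq:Index} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Eq:Kernel}
\phi\in N(u)\iff\int\phi\,d\mu=0\ \text{ and }\ Q_u(\phi)=0.
\end{equation}
We call the minimizer \emph{degenerate} if $N(u)\neq\{0\}$.

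\subsection{Step 2: Reduction to finitely many variables}
Fix $V_0=\chi_E\in\I(\alpha_0,m)$, with optimal state $u_0$, free boundary $\Gamma$ and contrast $\kappa$.

There are linearly independent $\zeta_1,\dots,\zeta_d\in C^\infty_c(\O\setminus\Gamma)$ such that, with $\xi(\phi):=(\int_\O\phi\zeta_j)_{j\leq d}$,
\begin{equation}\label{Eq:Coer}
\phi\in W^{1,2}_0(\O),\ \xi(\phi)=0\quad\Longrightarrow\quad Q_{u_0}(\phi)\geq\frac12\int_\O|\n\phi|^2.
\end{equation}
Indeed, take an independent sequence $(\zeta_j)$ with dense span in $L^2(\O)$. If $\int|\n\phi_d|^2=1$ and $\phi_d$ is orthogonal to the first $d$ terms, then $\phi_d\rightharpoonup0$. By compactness of the embeddings in $L^2(\O)$ and $L^2(\Gamma)$, $Q_{u_0}(\phi_d)\to1$.

Let $n$ be the outer normal to $E$. Let $\omega\Subset\O$ be a tubular neighbourhood of $\Gamma$, with coordinates $(x,s)\mapsto x+sn(x)$. We take it so thin that the $\zeta_j$ vanish on it and $\partial_su_0<0$ on $\overline\omega$. Let $\U\subset W^{1,2}_0(\O)$ be a small ball around $u_0$ for the norm
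$$\|v\|_*:=\|v\|+\|v\|_{L^\infty(\O)}+\|v\|_{C^1(\overline\omega)}.$$
For $v\in\U$, the set $\{v=1\}$ is a $C^1$ graph $s=\p_v(x)$ over $\Gamma$. Along segments of $\U$, the second derivative of $I_\alpha$ is $2Q_v$.

\begin{lemma}\label{Le:Cont}
The form $Q_v$ converges to $Q_{u_0}$ in operator norm on $W^{1,2}_0(\O)$ when $\|v-u_0\|_*\to0$ and $(\alpha,\kappa)$ tends to its reference value. Moreover, for $v,w\in\U$ and $0\leq V\leq1$,
\begin{gather}
\|\chi_{\{v>1\}}-\chi_{\{w>1\}}\|_{L^1}\leq C\|v-w\|,\label{Eq:Lip}\\
\|V-\chi_{\{v>1\}}\|_{L^1}^2\leq C\int_\O|V-\chi_{\{v>1\}}|\,|v^2-1|.\label{Eq:Bath}
\end{gather}
\end{lemma}
\begin{proof}
The curve integral in $Q_v(\phi)$ equals $\int_\Gamma(\phi^2j/|\partial_sv|)(x,\p_v(x))\,dx$, where $j$ is the Jacobian of the coordinates. Integrating $\partial_s\phi$ gives
$$\|\phi(\cdot,\p_v)-\phi(\cdot,0)\|_{L^2(\Gamma)}\leq C\|\p_v\|_{L^\infty}^{1/2}\|\phi\|.$$
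This and $W^{1,2}_0\subset L^4$ prove the first claim. With the bound $|\p_v-\p_w|\leq C|v-w|(\cdot,\p_w)$, it also proves \eqref{Eq:Lip}. Finally $|\{|v^2-1|<\tau\}|\leq C\tau$ for all $\tau>0$. If $J$ is the integral in \eqref{Eq:Bath}, then $\|V-\chi_{\{v>1\}}\|_{L^1}\leq C\tau+J/\tau$, and we optimize in $\tau$.
\end{proof}
Estimate \eqref{Eq:Bath} is a form of the quantitative bathtub principle of \cite{MRB}. We now keep $\kappa$ fixed and let $\alpha$ vary. Put $\xi_0:=\xi(u_0)$.

\begin{lemma}\label{Le:Analytic}
For $(\alpha,\xi)$ near $(\alpha_0,\xi_0)$ there are $u=u_{\alpha,\xi}\in\U$ and $\beta=\beta(\alpha,\xi)\in\R^d$, equal to $(u_0,0)$ at $(\alpha_0,\xi_0)$, such that
\begin{equation}\label{Eq:Red}
-\Delta u=\alpha f(u)+\sum_j\beta_j\zeta_j,\qquad\xi(u)=\xi.
\end{equation}
The functions $\beta$, $\Theta(\alpha,\xi):=I_\alpha(u_{\alpha,\xi})$ and $M(\alpha,\xi):=|\{u_{\alpha,\xi}>1\}|$ are real analytic. The map $(\alpha,\xi)\mapsto u_{\alpha,\xi}$ is continuous for $\|\cdot\|_*$, Lipschitz in $W^{1,2}_0$ and differentiable in $L^\infty$. Its derivative $\dot u$ in a direction $(\dot\alpha,\dot\xi)$ belongs to $W^{1,2}_0(\O)$, satisfies $\xi(\dot u)=\dot\xi$, and
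\begin{gather}
Q_u(\dot u,\psi)=\dot\alpha\int_\O f(u)\psi+\dot\beta\cdot\xi(\psi)\quad\text{ for all }\psi\in W^{1,2}_0(\O),\label{Eq:Lin}\\
\dot M=\int_{\{u=1\}}\frac{\dot u}{|\n u|},\qquad\dot\Theta=-\Pi(u)\dot\alpha+2\beta\cdot\dot\xi.\label{Eq:Der}
\end{gather}
\end{lemma}
The proof is in Appendix \ref{An}. By \eqref{Eq:Coer} and Lemma \ref{Le:Cont}, $I_\alpha$ is uniformly convex on each slice $\{v\in\U,\ \xi(v)=\xi\}$, and $u_{\alpha,\xi}$ is a critical point on that slice. So, for $v$ close to $u_0$ and $\alpha$ close to $\alpha_0$,
\begin{equation}\label{Eq:Slice}
I_\alpha(v)\geq\Theta(\alpha,\xi(v))+c\|v-u_{\alpha,\xi(v)}\|^2,
\end{equation}
and
\begin{equation}\label{Eq:Sol}
-\Delta v=\alpha f(v)\iff v=u_{\alpha,\xi(v)}\ \text{ and }\ \beta(\alpha,\xi(v))=0.
\end{equation}

\subsection{Step 3: Growth near a minimizer and proof of Theorem \ref{Th:Power}}
In this step $\alpha=\alpha_0$, and we drop it from $u_{\alpha,\xi}$, $\Theta$ and $M$.

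\begin{proposition}\label{Pr:Local}
There are $p\geq2$ and $C>0$ such that $\lambda(\alpha V)-\Lambda\geq C\dist(V,\I)^p$ for all $V\in\M_m$ close to $V_0$ in $L^1$. If $V_0$ is not degenerate, one can take $p=2$.
\end{proposition}
\begin{proof}
\emph{The constraint $M=m$.} Take $\dot\xi=\xi_0$ at the point $\xi_0$. Then $\phi:=u_0-\dot u$ satisfies $\xi(\phi)=0$, so $Q_{u_0}(\dot u,\phi)=0$ by \eqref{Eq:Lin}. By \eqref{Eq:Der}, \eqref{Eq:Index} and \eqref{Eq:Coer},
\begin{equation}\label{Eq:M}
-\alpha\dot M=Q_{u_0}(u_0,\dot u)=Q_{u_0}(\dot u)=Q_{u_0}(u_0)-Q_{u_0}(\phi)<0.
\end{equation}
So $\{M=m\}$ is a hypersurface near $\xi_0$, transversal to the ray through $\xi_0$.

\emph{The reduced inequality.} If $M(\xi)=m$, then $V_\xi:=\chi_{\{u_\xi>1\}}\in\M_m$, and
$$\Theta(\xi)-\alpha m=\int_\O|\n u_\xi|^2-\int_\O(\Lambda+\alpha V_\xi)u_\xi^2\geq0.$$
In case of equality $V_\xi$ is a minimizer, with optimal state $u_\xi$. Let $\mathcal Z:=\{M=m,\ \Theta=\alpha m\}$, which contains $\xi_0$. By \L ojasiewicz' inequality, a real analytic function is locally bounded below, in absolute value, by a multiple of a power of the distance to its zero set \cite[Section 6]{BM}. Applied to $(\Theta-\alpha m)^2+(M-m)^2$, it gives $p\geq2$ such that, near $\xi_0$,
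\begin{equation}\label{Eq:Loj}
M(\xi)=m\quad\Longrightarrow\quad\Theta(\xi)-\alpha m\geq c\dist(\xi,\mathcal Z)^p.
\end{equation}
By \eqref{Eq:Lin} and \eqref{Eq:Der}, $\n\Theta(\xi_0)=0$ and the Hessian of $\Theta$ at $\xi_0$ is $\dot\xi\mapsto2Q_{u_0}(\dot u)$. Vectors tangent to $\{M=m\}$ satisfy $\int\dot u\,d\mu=0$. If $N(u_0)=\{0\}$, the Hessian is positive definite on them by \eqref{Eq:Index} and \eqref{Eq:Kernel}. Then \eqref{Eq:Loj} holds with $p=2$.

\emph{General potentials.} Let $V\in\M_m$ be close to $V_0$, and $\delta:=\lambda(\alpha V)-\Lambda$. By (B1) and \eqref{Eq:M}, we can normalize its eigenfunction $v$ so that $\|v-u_0\|_*$ is small and $\xi:=\xi(v)$ satisfies $M(\xi)=m$. A direct computation gives
$$\delta\int_\O v^2=I_\alpha(v)-\alpha m+\alpha\int_\O|V-\chi_{\{v>1\}}|\,|v^2-1|.$$
Let $\xi'\in\mathcal Z$ be closest to $\xi$. By \eqref{Eq:Slice}, \eqref{Eq:Loj} and \eqref{Eq:Bath},
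$$\|V-\chi_{\{v>1\}}\|_{L^1}^2+\|v-u_\xi\|^2+|\xi-\xi'|^p\leq C\delta.$$
Since $\|u_\xi-u_{\xi'}\|\leq C|\xi-\xi'|$, estimate \eqref{Eq:Lip} yields $\|V-V_{\xi'}\|_{L^1}\leq C\delta^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Power}]
By (C), $\I(\alpha,m)$ is compact in $L^1$. Cover it by finitely many open neighbourhoods given by Proposition \ref{Pr:Local}, and let $p$ be the largest of their exponents. Outside these neighbourhoods the deficit is bounded below by a positive constant, again by (C). As $\M_m$ is bounded, the inequality follows.
\end{proof}
The same argument shows that \emph{\eqref{Eq:Quanti} holds whenever no minimizer is degenerate}.

\subsection{Step 4: The kernel of the second variation in a convex domain}
From now on $\O$ is convex and contains the origin. A function of $W^{1,2}_0(\O)$ with Laplacian in $L^2$ is then in $W^{2,2}(\O)$ \cite[Theorem 3.2.1.2]{Grisvard}. We begin with two facts on boundary values.

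\begin{lemma}\label{Le:Boundary}
Let $w\in W^{1,2}_0(\O)\cap C(\O)$ solve $-\Delta w=\Lambda w$ near $\partial\O$.
\begin{enumerate}
\item If $\partial_\nu w=0$ a.e.\ on an open arc of $\partial\O$, then $w=0$ near that arc.
\item Let $A_\pm$ be the set of $x\in\partial\O$ such that $\pm w(tx)>0$ for all $t<1$ close to $1$. Then $\{\pm\partial_\nu w<0\}\subset A_\pm$ up to a null set. If $x_1,x_3\in A_+$ and $x_2,x_4\in A_-$ are in this cyclic order, then either the rays to $x_1,x_3$ end in different components of $\{w>0\}$, or the rays to $x_2,x_4$ end in different components of $\{w<0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $w$ is $W^{2,2}$ near $\partial\O$. In the first case its extension by zero solves the equation across the arc, so it is analytic and vanishes. Next, on almost every ray from the origin $w$ is $C^1$ up to $\partial\O$, with derivative given by the trace of $\n w$. Since $x\cdot\nu>0$, this proves the inclusion. If the last claim failed, two disjoint cross-cuts of $\O$ would join $x_1$ to $x_3$ and $x_2$ to $x_4$, contradicting Jordan's theorem.
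\end{proof}

\begin{proposition}\label{Pr:Trans}
Let $u$ be an optimal state in a convex domain. Every $\phi\in N(u)\setminus\{0\}$ satisfies $\int_\O f(u)\phi\neq0$. In particular $\dim N(u)\leq1$.
\end{proposition}
\begin{proof}
\emph{Unique continuation.} An element $\phi$ of $N(u)$ solves
$$-\Delta\phi=\alpha(\kappa+\chi_E)\phi+\alpha\phi\,\mu.$$
So it is continuous in $\O$ and analytic off $\Gamma$. If it vanishes on an open set, it vanishes on a component of $\O\setminus\Gamma$ and on the curves of $\Gamma$ bounding it. Across these curves the measure term is absent. Unique continuation for bounded potentials shows that $\phi$ vanishes on the adjacent components, and inductively $\phi\equiv0$.

\emph{Nodal domains.} Let $\phi\in N(u)\setminus\{0\}$. Suppose it has three nodal domains $D_1,D_2,D_3$. Testing the equation with $\phi\chi_{D_i}$ shows that $Q_u$ vanishes on the span of $\phi\chi_{D_1}$ and $\phi\chi_{D_2}$. Some non-zero element of this span has zero $\mu$-integral. It lies in $N(u)$ by \eqref{Eq:Kernel} and vanishes on $D_3$, which is impossible.

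So $\phi$ has at most two nodal domains. By Lemma \ref{Le:Boundary}, its sets $A_+$ and $A_-$ contain no four alternating points. Hence either $\partial_\nu\phi$ has a constant weak sign, or there are points $a_1\neq a_2$ of $\partial\O$ such that $\partial_\nu\phi\geq0$ a.e.\ on one of the arcs they bound and $\partial_\nu\phi\leq0$ a.e.\ on the other.

\emph{A Pohozaev identity.} Let $X(x)=e+bx$ with $e\in\R^2$ and $b\in\R$. Put $Z:=X\cdot\n u\in W^{1,2}(\O)$. Since $\n\chi_E=(\n u)\mu$, we have in the sense of distributions
$$-\Delta Z=\alpha(\kappa+\chi_E)Z+\alpha Z\mu+2b\alpha f(u).$$
We test this with $\phi$, test the equation of $\phi$ with $Z$, and subtract:
\begin{equation}\label{Eq:Poho}
\int_{\partial\O}(X\cdot\nu)\,\partial_\nu u\,\partial_\nu\phi=2b\alpha\int_\O f(u)\phi.
\end{equation}

\emph{Choice of $X$.} If $\partial_\nu\phi$ has a constant sign, take $X=x$. If $[a_1,a_2]\subset\partial\O$, take $X=x-a_1$; then $X\cdot\nu\geq0$ everywhere, and $X\cdot\nu=0$ on that segment.

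Otherwise the open chord $(a_1,a_2)$ lies in $\O$. Choose supporting lines at $a_1$ and $a_2$. If they meet at a point $z$, take $X=x-z$. If they are parallel, take for $X$ their unit direction. The integral lines of $X$ between the two supporting lines cross the chord, so they enter $\O$ through one arc and leave it through the other. On the supporting lines $X\cdot\nu=0$ a.e.

In all cases $(X\cdot\nu)\partial_\nu\phi$ has a constant sign, and $X\cdot\nu>0$ a.e.\ on some open arc. Almost every point of a convex curve has an interior tangent disc, so $\partial_\nu u<0$ a.e.\ by Hopf's lemma. If $\int f(u)\phi=0$, then \eqref{Eq:Poho} forces $\partial_\nu\phi=0$ a.e.\ on that open arc. By Lemma \ref{Le:Boundary} and unique continuation $\phi\equiv0$, a contradiction.
\end{proof}

\subsection{Step 5: Conclusion of the proof of Theorem \ref{Th:Convex}}
We return to the notation of Step 2.

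\begin{lemma}\label{Le:Arc}
Near $(\alpha_0,\xi_0)$, the set $\{\beta=0\}$ is a regular analytic arc $s\mapsto(\alpha(s),\xi(s))$, passing through this point at $s=0$. The function $\alpha(s)$ is not constant, and $\I(\alpha_0,m)$ is finite.
\end{lemma}
\begin{proof}
Let $(\dot\alpha,\dot\xi)$ be in the kernel of $D\beta(\alpha_0,\xi_0)$. By \eqref{Eq:Lin}, $Q_{u_0}(\dot u,\psi)=\dot\alpha\int f(u_0)\psi$ for all $\psi$. If $N(u_0)=\{0\}$, then $\dot\alpha$ determines $\dot u$, hence $\dot\xi$. Otherwise take $\psi\in N(u_0)\setminus\{0\}$. Proposition \ref{Pr:Trans} gives $\dot\alpha=0$, so $\dot u$ lies on the line $N(u_0)$. In both cases the kernel has dimension at most one. So $D\beta:\R^{1+d}\to\R^d$ is onto, and $\{\beta=0\}$ is a regular analytic arc.

Write $u_s:=u_{\alpha(s),\xi(s)}$. Testing its equation with $u_s$, and using \eqref{Eq:Der}, we find along the arc
\begin{equation}\label{Eq:Arc}
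\Theta=\alpha M,\qquad\frac{d\Theta}{ds}=-\Pi(u_s)\,\alpha'(s).
\end{equation}

Let $\I'$ be the set of non-isolated points of $\I(\alpha_0,m)$. If $V_0\in\I'$, then (C) and \eqref{Eq:Sol} give $\alpha(s_k)=\alpha_0$ for some $s_k\to0$, $s_k\neq0$. So $\alpha(s)$ is constant. Conversely, if $\alpha(s)$ is constant, then $\Theta=\alpha_0m$ and $M=m$ along the arc by \eqref{Eq:Arc}. As seen in Step 3, the $u_s$ are then optimal states. They are distinct, so the corresponding minimizers all belong to $\I'$.

It remains to see that $\I'$ is empty. If not, by (C) we can choose $V_0\in\I'$ whose optimal state maximizes $\Pi$ over $\I'$. On its arc $\alpha'=0$, so $\dot u\in N(u_0)\setminus\{0\}$. By Proposition \ref{Pr:Trans},
$$\frac d{ds}\Big|_{s=0}\Pi(u_s)=2\int_\O f(u_0)\dot u\neq0,$$
which contradicts maximality. So $\I(\alpha_0,m)$ is compact and discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Convex}]
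Finiteness has just been proved. Let $\Sigma$ be the set of parameters for which some minimizer is degenerate. By Step 3, \eqref{Eq:Quanti} holds outside $\Sigma$. We check that $\Sigma$ is thin.

At a non-degenerate minimizer, $Q_u$ defines an isomorphism from $W^{1,2}_0(\O)$ to its dual, by the Fredholm alternative. Thus $\Sigma$ is closed, by (C) and Lemma \ref{Le:Cont}.

Fix $\kappa$. Suppose $m_k\to m\in(0,|\O|)$, $m_k\neq m$, and $u_k$ is a degenerate optimal state for $(\alpha_\kappa(m_k),m_k)$. By (C) we may assume that $u_k$ tends to an optimal state $u_0$. By \eqref{Eq:Sol}, $u_k=u_{s_k}$ lies on the arc of $u_0$, with $s_k\to0$ and $s_k\neq0$. Along the arc $\dot\beta=0$. Testing \eqref{Eq:Lin} at $s_k$ with $\psi\in N(u_k)\setminus\{0\}$ gives
$$\alpha'(s_k)\int_\O f(u_k)\psi=0.$$
By Proposition \ref{Pr:Trans}, $\alpha'(s_k)=0$. By analyticity $\alpha(s)$ is constant, contradicting Lemma \ref{Le:Arc}.

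Finally, the image of $\Sigma$ under $(\alpha,m)\mapsto(\alpha,\kappa)$ is $\sigma$-compact and meets each line $\kappa=\text{const}$ in a countable set. It is null by Fubini's theorem, and so is $\Sigma$ by (B3).
\end{proof}

\begin{remark}\label{Re:Sharp}
Take $\rho\not\equiv0$ on $\Gamma$ in the proof of Lemma \ref{Le:SO}. The potentials $W_\e$ satisfy $\|W_\e-V\|_{L^1}\sim\e\int|\rho|d\mu$. Using $u$ in the Rayleigh quotient gives $\lambda(\alpha W_\e)-\Lambda\leq C\e^2$. Since $\I(\alpha,m)$ is finite, \eqref{Eq:Quanti} fails for every exponent less than $2$.
\end{remark}

\subsection{Step 6: Proof of Theorem \ref{Th:Unique}}
The first lemma does not use symmetry.

\begin{lemma}\label{Le:Pi}
Fix $\kappa$. The masses $m$ for which two optimal states for $(\alpha_\kappa(m),m)$ have different values of $\Pi$ do not accumulate in $(0,|\O|)$.
\end{lemma}
\begin{proof}
Suppose that such masses $m_k\neq m$ tend to $m$, with optimal states $u_k,v_k$. Put $\alpha_k=\alpha_\kappa(m_k)$ and $\alpha_0=\alpha_\kappa(m)$. After extraction, the $\alpha_k$ lie on one side of $\alpha_0$. By (C) and \eqref{Eq:Sol}, we may also assume that each of the two sequences lies on one half ($s>0$ or $s<0$) of an arc given by Lemma \ref{Le:Arc}.

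On each arc $\alpha(s)$ is analytic and not constant. So there is an integer $N$ such that, on both half-arcs, $s$ is an analytic function of $|\alpha-\alpha_0|^{1/N}$ near $0$. The same then holds for the values $\Theta_1(\alpha)$ and $\Theta_2(\alpha)$ of $\Theta$ on the two half-arcs. Since $\Theta_1(\alpha_k)=\alpha_km_k=\Theta_2(\alpha_k)$, these functions coincide. By \eqref{Eq:Arc},
$$\Pi(u_k)=-\Theta_1'(\alpha_k)=-\Theta_2'(\alpha_k)=\Pi(v_k),$$
a contradiction.
\end{proof}

Assume now that $\O$ has two axes of symmetry, meeting at the origin. If the two reflections generate an infinite group, $\O$ is a disc and we choose orthogonal axes instead. So $\O$ is invariant under a dihedral group of order $2\ell$, with $\ell\geq2$.

By \cite[Theorem 4]{CGIKO}, if $\{x_1=0\}$ is an axis of symmetry of the convex set $\O$, every optimal state $u$ is even in $x_1$ and non-increasing in $x_1$ for $x_1\geq0$. On $\O\cap\{x_1>0\}$, the non-negative function $-\partial_1u$ is a supersolution of $-\Delta+|\Lambda|$. Hence $\partial_1u<0$ there.

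\begin{lemma}\label{Le:Slide}
Let $u,v$ be optimal states for the same parameters. Every component $D$ of $\{u>v\}$ meets every axis of symmetry.
\end{lemma}
\begin{proof}
We use the sliding method \cite{BN}. Suppose $D\subset\{x_1>0\}$, where $\{x_1=0\}$ is an axis. Extend $u$ by zero and set $u^t(x):=u(x_1+t,x_2)$. Let $t_*>0$ be the least $t\geq0$ for which $u^t\leq v$ in $D$, and put $z:=v-u^{t_*}$.

On the non-empty set $\partial D\cap\O$ we have $z=u-u^{t_*}>0$. Where $u^{t_*}=0$ in $D$, we have $z=v>0$. Elsewhere in $D$ we have $-\Delta z+|\Lambda|z\geq0$, because $r\mapsto\alpha f(r)+|\Lambda|r$ is non-decreasing. By the strong maximum principle, $z>0$ on $\overline D\cap\O$.

Let $K\subset\O$ be a compact set containing $\{u\geq1\}$. For $t<t_*$ close to $t_*$, the function
$$y:=(u^t-v)_+\chi_D=\min\big\{(u^t-v)_+,\,(u-v)\chi_D\big\}\in W^{1,2}_0(\O)$$
vanishes on $K$. On $\{y>0\}$ we have $0<v<u^t\leq u<1$, so $-\Delta y=\Lambda y$ there. Hence $\int|\n y|^2=\Lambda\int y^2$. If $|\O\setminus K|$ is small enough, the Faber--Krahn inequality gives $y=0$. This contradicts the definition of $t_*$.
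\end{proof}

\begin{lemma}\label{Le:Equal}
Two optimal states $u,v$ for the same parameters with $\Pi(u)=\Pi(v)$ coincide.
\end{lemma}
\begin{proof}
Pohozaev's identity reads $\int_{\partial\O}(x\cdot\nu)(\partial_\nu u)^2=2\alpha\Pi(u)$. So $w:=u-v$ satisfies
$$\int_{\partial\O}(x\cdot\nu)(\partial_\nu u+\partial_\nu v)\,\partial_\nu w=0.$$
Suppose $\partial_\nu w$ is not a.e.\ zero. Then it takes both signs on sets of positive measure. By symmetry and Lemma \ref{Le:Boundary}, there are points $a_\pm\in A_\pm$ in the same open sector between two consecutive axes. If $R$ is the rotation of angle $2\pi/\ell$, the points $a_+,a_-,Ra_+,Ra_-$ alternate on $\partial\O$. By Lemma \ref{Le:Slide}, each component of $\{w\neq0\}$ meets its mirror image in each axis. So it is invariant under the reflections, and hence under $R$. This contradicts Lemma \ref{Le:Boundary}.

Thus $\partial_\nu w=0$ a.e., and $u=v$ near $\partial\O$. Let $A$ be the interior of $\{u=v\}$ in $\O$. By analyticity, $A$ contains every component of $\{u\neq1\}$ whose intersection with $\overline A$ is not empty. If $x\in\partial A\cap\O$, then $u(x)=1$, and near $x$ we have $u=v$ on one side of the curve $\{u=1\}$. Since $\n v(x)=\n u(x)\neq0$, the sets $\{u>1\}$ and $\{v>1\}$ agree near $x$. So $w$ solves a linear equation with bounded potential there, and $x\in A$ by unique continuation. This is a contradiction, hence $A=\O$.
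\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Unique}]
Let $\Sigma'$ be the union of $\Sigma$ and of the parameters with more than one minimizer. The inequality outside $\Sigma'$ is \eqref{Eq:Quanti}. By Theorem \ref{Th:Convex} and Lemmas \ref{Le:Pi} and \ref{Le:Equal}, for each $\kappa$ the masses corresponding to $\Sigma'$ do not accumulate in $(0,|\O|)$.

To see that $\Sigma'$ is closed, consider parameters tending to a point outside $\Sigma'$, with optimal state $u_0$, and let $u_k,v_k$ be optimal states for them. Both tend to $u_0$ by (C). Subtracting their equations gives
$$\int_0^1Q_{v_k+t(u_k-v_k)}(u_k-v_k,\cdot)\,dt=0.$$
By Lemma \ref{Le:Cont} the averaged form tends to the invertible form $Q_{u_0}$. So $u_k=v_k$ for large $k$. As $\Sigma$ is closed, so is $\Sigma'$. It is then null, by the same argument as for $\Sigma$.
\end{proof}

\section{Concluding remarks and conjecture}\label{S:Concl}
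\subsection{The exceptional set}
We have not proved the uniqueness conjecture of \cite{CGIKO} in full. We know no parameter in $\Sigma$ or $\Sigma'$, but the proof does not exclude them, and the constants are not explicit. For the quantitative inequality, what is missing is the following.
\begin{conjecture}
In a bounded convex planar domain no minimizer is degenerate. In particular \eqref{Eq:Quanti} holds for all $(\alpha,m)\in\mathcal P$.
\end{conjecture}

\subsection{Other domains}
Symmetry enters the proof of Theorem \ref{Th:Unique} only through Lemma \ref{Le:Equal}. The theorem would extend to all convex planar domains if the difference of two optimal states always had at most two nodal domains. The dimension is used in Step 1, where points have zero capacity, and in Steps 4 and 6, through Jordan's theorem.

\appendix
\section{Proof of Lemma \ref{Le:Analytic}}\label{An}
\emph{Change of variables.} For $\p\in C^{1,1/2}(\Gamma)$ define $X_\p(x+sn(x)):=\theta(s)\p(x)n(x)$, extended by zero. Here $\theta$ is a smooth cut-off with $\theta(0)=1$, so that $X_\p$ is supported in a fixed compact subset of $\omega$. For small $\p$, the map $\Phi:=Id+X_\p$ is a diffeomorphism of $\O$. Set $J_\p:=\det D\Phi$ and $A_\p:=J_\p D\Phi^{-1}D\Phi^{-T}$. These depend analytically on $\p$, with values in $C^{0,1/2}$. Let
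$$Y:=W^{1,2}_0(\O)\cap L^\infty(\O)\cap C^{1,1/2}(\overline\omega),$$
and let $G$ be the inverse of the Dirichlet Laplacian $-\Delta$. By elliptic estimates, $G$ is bounded from $L^4(\O)$ to $Y$, and $G\dv$ maps $C^{0,1/2}$ fields with the above support boundedly to $Y$. Therefore
$$\mathcal F:=\begin{pmatrix}\hat u-G\big[\dv((A_\p-Id)\n\hat u)+\alpha J_\p(\kappa+\chi_E)\hat u+\sum_j\beta_j\zeta_j\big]\\ \hat u|_\Gamma-1\\ \xi(\hat u)-\xi\end{pmatrix}$$
is analytic in $(\alpha,\xi)$ and $(\hat u,\p,\beta)\in Y\times C^{1,1/2}(\Gamma)\times\R^d$, with values in the latter space. It vanishes at $(\alpha_0,\xi_0;u_0,0,0)$.

\emph{The differential is invertible.} The derivative of $A_\p$ at $0$ is $A'=(\dv X_\p)Id-DX_\p-DX_\p^T$, and
$$\dv(A'\n u_0)=\dv(X_\p\Delta u_0)-\Delta(X_\p\cdot\n u_0).$$
Let $\delta_\Gamma$ be the length measure on $\Gamma$ and $g:=|\n u_0|$ on $\Gamma$. With $\phi:=w-X_\p\cdot\n u_0$, the differential of $\mathcal F$ in the direction $(w,\p,b)$ is
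$$\Big(\phi-G\big[\alpha_0(\kappa+\chi_E)\phi+\alpha_0\p\delta_\Gamma+\textstyle\sum_jb_j\zeta_j\big],\quad\phi|_\Gamma-g\p,\quad\xi(\phi)\Big).$$
If this vanishes, then $Q_{u_0}(\phi,\psi)=b\cdot\xi(\psi)$ for all $\psi$, and $\xi(\phi)=0$. So $\phi=0$ by \eqref{Eq:Coer}, and then $\p$, $w$ and $b$ vanish.

Up to compact operators, the first two components are $(w-T\p,\ w|_\Gamma)$, where
$$T\p:=X_\p\cdot\n u_0+\alpha_0G[\p\delta_\Gamma].$$
The operator $T$ is bounded into $Y$, because the differential and its other terms are. Subtracting the trace of the first component from the second gives
$$\big(w-T\p,\ -g\p+\alpha_0G[\p\delta_\Gamma]|_\Gamma\big).$$
The single layer potential on a smooth curve is bounded from $C^{0,1/2}(\Gamma)$ to $C^{1,1/2}(\Gamma)$, hence compact on $C^{1,1/2}(\Gamma)$. Since $g$ is smooth and positive, the differential is Fredholm of index zero. Being injective, it is invertible.

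\emph{Conclusion.} The analytic implicit function theorem gives $(\hat u,\p,\beta)$ as analytic functions of $(\alpha,\xi)$. Put $u:=\hat u\circ\Phi^{-1}$. This function depends continuously on $(\alpha,\xi)$ for $\|\cdot\|_*$, and equals $1$ on the graph of $\p$. So $\{u>1\}=\Phi(E)$, and \eqref{Eq:Red} holds. The functions
$$M=\int_EJ_\p,\qquad\Theta=\int_\O A_\p\n\hat u\cdot\n\hat u-\alpha\int_\O J_\p\big(\kappa\hat u^2+\chi_E(\hat u^2-1)\big)$$
are analytic.

By the chain rule $u$ is $C^1$ in $(\alpha,\xi)$ with values in $L^\infty$, and the curve $\{u=1\}$ moves with outer normal velocity $\dot u/|\n u|$. This gives the formula for $\dot M$. Differentiating \eqref{Eq:Red} in the sense of distributions gives the equation whose weak form is \eqref{Eq:Lin}. In particular $\Delta\dot u$ is locally uniformly bounded in $W^{-1,2}(\O)$. Since $u=\hat u$ near $\partial\O$, the derivative $\dot u$ is bounded in $W^{1,2}_0(\O)$, and $u$ is Lipschitz in that space. Finally $I_\alpha$ is $C^1$ on $W^{1,2}_0(\O)$, with $I_\alpha'(u)\psi=2\beta\cdot\xi(\psi)$. This gives the formula for $\dot\Theta$.\qed

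\end{document}
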